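# A short proof of the Jordan–Hölder theorem for toric wall-crossing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kite and Segal proved that the factors obtained by decomposing the derived category of a toric GIT quotient by repeated wall-crossing do not depend on the choices made. We give a short proof that never compares two sequences of choices. We write down a sum of determinants which each wall-crossing preserves and which, at the end, counts the factors of a given type. This also gives the closed formula for the multiplicities that Kite and Segal asked for.

## 1. Introduction

Crossing a wall in a toric GIT problem gives a semi-orthogonal decomposition of the derived category [BFK]. Iterating decomposes the derived category of any phase into those of minimal phases $Z_H$, indexed by the *relevant subspaces* $H$ of the character space. Kite and Segal [KS, Theorem A] proved that the resulting factors and their multiplicities are independent of all choices.

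**Previous work.** The proof in [KS, §3.4] is an induction on the rank of the torus, with three ingredients:

1. a case analysis in rank two;
2. a homotopy argument connecting any two monotone paths on the secondary polytope by moves across polygons;
3. a reduction of each move to rank two, through an auxiliary non-linear GIT problem with "fake walls".

Kite and Segal also ask for a closed formula for the multiplicities, and give one when $H$ has codimension one [KS, §3.3].

Huang and Zhou [HZ] take the theorem from [KS] and show that the multiplicities are unchanged on passing to certain quotient ("Coulomb") GIT problems. They deduce a triangular linear system for the multiplicities, with ranks of Grothendieck groups as coefficients. Using work of Horja and Katzarkov [HK], they then prove the conjecture of [KS] relating the multiplicities to discriminants. Their system suggests a second route to uniqueness, which would require comparing each run of the algorithm with runs for the quotient problems. I know of no published proof of the theorem other than the original.

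**What is new.** We prove the theorem in full from one identity (Lemma 2), whose proof uses only the expansion of a determinant. None of the three ingredients above is needed. Nor do we use induction on the rank, quotient GIT problems, K-theory or the inversion of a linear system. The only categorical input is the single-wall theorem that defines the algorithm.

The proof yields more than the original statement: a closed formula, with non-negative terms, for every multiplicity. The whole proof is in §3. In §4, which is not needed for the main theorem, we use the formula to give a short new proof of the Huang–Zhou theorem.

**Sources of the ideas.** The cones we attach to chains of flats appear in the work of Szenes and Vergne on Jeffrey–Kirwan residues [SV], and in that of Dickenstein, Feichtner and Sturmfels on tropical discriminants [DFS]. The formula is suggested by the straight-line runs of [DKK]. The cancellation in Lemma 2 is the familiar balancing property of Bergman fans (see [MS]). Its rank-two instance is the identity that ends the rank-two argument in [KS].

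## 2. The statement

### The algorithm

Let a complex torus $T$ with character lattice $\Lambda$ act on $V=\mathbb C^n$ with weights $q_1,\dots,q_n$ spanning $\Lambda_{\mathbb R}$. The weights may be repeated or zero, and need not generate $\Lambda$.

A *flat* is a subspace of $\Lambda_{\mathbb R}$ spanned by weights; this includes $0$. For a flat $F$ put
$$
\sigma_F=\sum_{i:\,q_i\in F}\mathbb R_{\ge0}\,q_i,\qquad \kappa_F=\sum_{i:\,q_i\in F}q_i .
$$
The torus with character lattice $\Lambda\cap F$ acts on the sum of the weight spaces whose weights lie in $F$. This is the "Higgs GIT problem" of [KS]. For $F=\Lambda_{\mathbb R}$ it is the original problem.

We recall its standard chamber structure [CLS, Ch. 14]. The *chambers* of $F$ are the connected components of $F\setminus\bigcup_E\sigma_E$, where $E$ runs over the flats of codimension one in $F$. Each chamber $C$ gives a GIT quotient stack, or *phase*, $X(F,C)$. The phase is empty exactly when $C$ lies outside $\sigma_F$. The *walls* are the codimension-one cones of the secondary fan. The span of a wall is a flat.

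A chamber of $F$, or its phase, is *minimal* if the closure of the chamber contains $-\kappa_F$. The flat $F$ is *relevant* if $\sigma_F=F$. Only relevant flats have non-empty minimal phases. Indeed, if $-\kappa_F\in\sigma_F$, then $-q_i=-\kappa_F+(\kappa_F-q_i)\in\sigma_F$ for every $q_i\in F$, so $\sigma_F=F$.

**Single-wall theorem** ([BFK, Theorem 5.2.1], in the form stated in [KS, §3.1]). *Let a wall $W$ with span $E$ separate chambers $C_+$ and $C_-$ of $F$. Let $\lambda$ be the primitive integral linear form on $F$ that vanishes on $E$ and is positive on the $C_+$ side. Let $C_0$ be the chamber of $E$ containing the relative interior of $W$. If $\lambda(\kappa_F)\ge0$, there is a semi-orthogonal decomposition*
$$
D^b(X(F,C_+))=\Big\langle D^b(X(F,C_-)),\ \underbrace{D^b(X(E,C_0)),\dots,D^b(X(E,C_0))}_{\lambda(\kappa_F)\text{ copies}}\Big\rangle. \tag{1}
$$

A *run* of the algorithm starts with $D^b(X)$, for a phase $X=X(\Lambda_{\mathbb R},C)$. It repeatedly replaces one factor using (1), and ends after finitely many steps with only minimal phases. Zero factors are then discarded. Each remaining factor is labelled by a relevant flat $H$, and the *multiplicity of $H$* is the number of factors with that label. Walls may be chosen freely, and different copies of a factor may be treated differently.

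### The formula

Fix a relevant flat $H$. Let $U\supseteq H$ be a rational subspace, let $k=\dim U/H$, and let $v_1,\dots,v_k\in\Lambda\cap U$. Define a function on $U$ by
$$
[v_1,\dots,v_k]_U(\theta)=
\begin{cases}
|\det(v_1,\dots,v_k)| & \text{if }\theta\in H+\mathbb R_{\ge0}v_1+\dots+\mathbb R_{\ge0}v_k,\\
0&\text{otherwise.}
\end{cases}
$$
The determinant is taken in the lattice $(\Lambda\cap U)/(\Lambda\cap H)$. For $k=0$ the function is the constant $1$.

For any rational subspace $U$ and $\theta\in U$, put
$$
N_H(U,\theta)=\sum_{H=F_0\subset F_1\subset\dots\subset F_k=U}[\kappa_{F_1},\dots,\kappa_{F_k}]_U(\theta). \tag{2}
$$
The sum is over chains of flats with $\dim F_j=\dim H+j$. It is empty, hence zero, unless $U$ is a flat containing $H$.

A point of $U$ is *general* if it lies in no proper rational subspace of $U$. General points are dense in $U$.

**Theorem 1.** *Let $X=X(\Lambda_{\mathbb R},C)$, let $\theta\in C$ be general, and let $H$ be a relevant flat. In every run of the algorithm on $D^b(X)$, the multiplicity of $H$ equals $N_H(\Lambda_{\mathbb R},\theta)$. Moreover, all minimal phases of $H$ are derived equivalent.*

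*Hence the factors of the final decomposition, up to equivalence, and their multiplicities are independent of all choices.*

## 3. The proof

Keep $H$ fixed and write $N=N_H$.

**Lemma 2.** *Let $F$ be a flat, and let $E\subset F$ be a hyperplane with primitive integral equation $\lambda$. Let $w$ be a general point of $E$. For $w_\pm\in F$ sufficiently close to $w$ with $\pm\lambda(w_\pm)>0$,*
$$
N(F,w_+)-N(F,w_-)=\lambda(\kappa_F)\,N(E,w).
$$

*Proof.* The only rational hyperplane of $F$ through $w$ is $E$. The cones contributing to $N(F,\cdot)$ are bounded by rational hyperplanes containing $H$. So both sides vanish if $H\not\subseteq E$. Assume from now on that $H\subseteq E$, and put $k=\dim F/H$.

The jump of a single bracket is
$$
[v_1,\dots,v_k]_F(w_+)-[v_1,\dots,v_k]_F(w_-)=\sum_{j=1}^k\lambda(v_j)\,[v_1,\dots,\widehat{v_j},\dots,v_k]_E(w), \tag{3}
$$
where a bracket on the right is read as $0$ unless all its entries lie in $E$. To see this, note that if $v_i\in E$ for all $i\ne j$, then expanding the determinant gives
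$$
|\det(v_1,\dots,v_k)|=|\lambda(v_j)|\cdot|\det(v_1,\dots,\widehat{v_j},\dots,v_k)|.
$$
So both sides of (3) vanish if the $v_i$ are dependent modulo $H$. If they are independent, at most one such $j$ exists. If there is none, $E$ does not bound the cone, and again both sides vanish. If there is one, then near $w$ the cone is the half-space on the side of $v_j$ when $w$ lies in the facet opposite $v_j$, and is empty otherwise. This proves (3).

Now take $v_i=\kappa_{F_i}$ and sum (3) over all chains from $H$ to $F$.

*The terms with $j=k$ give the right-hand side.* Such a term is non-zero only if $H,\kappa_{F_1},\dots,\kappa_{F_{k-1}}$ span $E$, which forces $F_{k-1}=E$. Since $F_k=F$, these terms add up to $\lambda(\kappa_F)N(E,w)$.

*The terms with $j<k$ cancel.* Fix $j<k$ and all members of the chain except $F_j$. Write $A=F_{j-1}$ and $B=F_{j+1}$. The $j$-th bracket on the right of (3) does not depend on $F_j$. If it is non-zero, then $\lambda(\kappa_A)=\lambda(\kappa_B)=0$; for $j=1$ this uses $\kappa_H\in H\subseteq E$. Every weight in $B\setminus A$ lies in exactly one flat $G$ strictly between $A$ and $B$. The total coefficient of the bracket is therefore
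$$
\sum_{A\subsetneq G\subsetneq B}\lambda(\kappa_G)
=\sum_{A\subsetneq G\subsetneq B}\lambda(\kappa_G-\kappa_A)
=\lambda(\kappa_B-\kappa_A)=0. \qquad\blacksquare
$$

*Proof of Theorem 1.*

**(a) $N(F,\cdot)$ is constant on the general points of each chamber $C$ of $F$.** Since $H=\sigma_H$, for any flat $E$ all the cones defining $N(E,\cdot)$ lie in $\sigma_E$. The chamber $C$ avoids $\sigma_E$ for each flat $E$ of codimension one in $F$. Hence $N(E,w)=0$ for every rational hyperplane $E\subset F$ and every $w\in E\cap C$.

Join two general points of $C$ by a generic polygonal path in $C$. It crosses the finitely many hyperplanes bounding the cones in (2) transversally, at general points of those hyperplanes. By Lemma 2, $N(F,\cdot)$ is the same on both sides of each crossing. Write $N(F,C)$ for the constant value.

**(b) If $C$ is a minimal chamber of $F$, then $N(F,C)$ is $1$ for $F=H$ and $0$ otherwise.** This is immediate from (2) unless $F\supsetneq H$. In that case, in each non-zero term of (2) the vectors $\kappa_{F_1},\dots,\kappa_{F_k}=\kappa_F$ form a basis modulo $H$. The last coordinate of $-\kappa_F$ in this basis is $-1$, so $-\kappa_F$ lies outside the corresponding closed cone. Thus $N(F,\cdot)$ vanishes on a neighbourhood of $-\kappa_F$, and $C$ meets this neighbourhood.

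**(c) Counting.** Give each factor $D^b(X(F,C))$ the value $N(F,C)$. Lemma 2, applied at a general point of the wall in (1), says
$$
N(F,C_+)=N(F,C_-)+\lambda(\kappa_F)\,N(E,C_0).
$$
So the total value of the factors never changes during a run. At the start it is $N(\Lambda_{\mathbb R},\theta)$. At the end, by (b), it is the multiplicity of $H$.

**(d) The factors labelled $H$ are equivalent.** Take an open ball in $H$ around $-\kappa_H$, so small that it meets only walls containing $-\kappa_H$. Every minimal chamber meets the ball, so any two are joined by a generic segment inside it. Each wall crossed has $\lambda(\kappa_H)=0$, so (1) is an equivalence at each crossing. $\blacksquare$

**Example.** Take the weights $(1,0),(1,0),(-1,1),(0,1),(0,1),(0,-1)$ of [KS, §3.2], with $C$ the open positive quadrant. Their sum is $(1,2)$.

For $H=0$ there are three chains, with $\kappa_{F_1}=(2,0)$, $(0,1)$ and $(-1,1)$. Their determinants have absolute values $4$, $1$ and $3$. A general $\theta\in C$ lies either in the first cone only, or in exactly the other two. So the multiplicity is $4=1+3$. The other relevant flats are the vertical axis and $\mathbb R^2$, and (2) gives $1$ for each. This agrees with [KS], where the factors are four copies of $D^b(\mathrm{pt})$, one of $D^b(\mathbb A^2)$ and one of $D^b(\mathbb A^4)$.

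**Remark.** Formula (2) comes from one particular run. Move from $\theta$ in the direction $-\kappa_F$, and each time a wall is met, do the same inside its span. Reaching $H$ through a given chain means writing $\theta\in H+\sum_j t_j\kappa_{F_j}$ with all $t_j>0$. The determinant is triangular, and is the product of the numbers of copies in (1) along the chain.

## 4. An application to discriminants

Assume now that $\sum_i q_i=0$. Let $W$ be a wall in $\Lambda_{\mathbb R}$ with span $E$, and let $Z_W=X(E,C_0)$ be the associated phase, as in (1). Let $H\subseteq E$ be relevant. Put
$$
M=\Lambda/(\Lambda\cap H),\qquad k=\operatorname{rank}M,\qquad I=\{i:q_i\notin H\}.
$$
The map $Q:\mathbb Z^I/\mathbb Z(1,\dots,1)\to M$ with $e_i\mapsto q_i$ induces a homomorphism of tori
$$
\alpha:(\mathbb C^*)^I/\mathbb C^*\to M\otimes\mathbb C^*.
$$
Let $Y$ be the subvariety of the source consisting of the points $[u(q_i)]_{i\in I}$, for $u\in\operatorname{Hom}(M,\mathbb C)$ with all $u(q_i)\neq 0$. It has dimension $k-1$. Let $Y'$ be the closure of $\alpha(Y)$.

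By Horn uniformization [Ka], the preimage $\nabla_H$ of $Y'$ in $\Lambda\otimes\mathbb C^*$ is the discriminant component attached to $H$. We take this as its definition. As in [HZ], we express its intersection multiplicity with the toric curve of $W$ tropically: $m_{H,W}$ is the multiplicity of $\operatorname{trop}\nabla_H$ along $W$. We set $m_{H,W}=0$ if $\nabla_H$ is not a hypersurface.

**Corollary 3** (conjectured in [KS] and proved there in rank two; proved in general in [HZ]). *The multiplicity of $H$ in $D^b(Z_W)$ equals $m_{H,W}$.*

We use two standard results.

* **Linear spaces** ([AK]; [MS, Ch. 4]). The set $\operatorname{trop}Y$ supports a unimodular fan with all multiplicities $1$. It has one maximal cone for each chain of flats $H=F_0\subset\dots\subset F_k=\Lambda_{\mathbb R}$. The generators of this cone are $\sum_{q_i\in F_j\setminus H}e_i$ for $0<j<k$.
* **Push-forward** ([ST, Theorem 1.1 and Remark 1.2]). We have $\operatorname{trop}Y'=Q(\operatorname{trop}Y)$, of dimension $\dim Y'$. If $Y\to Y'$ is birational, the multiplicity at a generic point $w$ is a sum over the maximal cones $\tau$ with $w\in Q(\tau)$. Each contributes its own multiplicity times the index of the image of its lattice in the saturation of that image.

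*Proof.* Let $w\in W$ be general in $E$. The map $Q$ sends the generators of the cone of a chain to $\kappa_{F_1},\dots,\kappa_{F_{k-1}}$ modulo $H$. If their cone contains the class of $w$, they form a basis of $E/H$. Then $F_{k-1}=E$, and the lattice index is the absolute determinant in (2). So these indices add up to $N_H(E,w)$. By Theorem 1 for the GIT problem of $E$, this is the multiplicity of $H$ in $D^b(Z_W)$.

If $\dim Y'<k-1$, no such chain exists, and both multiplicities are zero.

Otherwise $Y'$ is a hypersurface, and $Y\to Y'$ is birational by Kapranov's argument, which we recall. The logarithmic derivative of $\alpha|_Y$ at $u$ sends $\dot u$ to $\sum_{i\in I}q_i\,\dot u(q_i)/u(q_i)$. Pairing this with $u$ gives $\dot u(\sum_{i\in I}q_i)=0$. So a generic $[u]$ is recovered from $\alpha(u)$ as the logarithmic conormal line of $Y'$.

The push-forward formula now shows that $\operatorname{trop}Y'$ has multiplicity $N_H(E,w)$ at the class of $w$. Since $\Lambda\to M$ splits, $\nabla_H$ is the product of $Y'$ with a torus, so this multiplicity is $m_{H,W}$. $\blacksquare$
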